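\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\tr}{\triangleright}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\YD}{{}^{K}_{K}\mathcal{YD}}

\begin{document}
\title[A direct construction of braided Hopf algebras]
{A direct construction of the braided Hopf algebras attached to a
coquasitriangular Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beattie and Bulacu showed that every coquasitriangular Hopf algebra
$(H,\sigma)$ becomes a Hopf algebra in the Yetter-Drinfeld category of
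$H_\sigma^{\cop}$, where $H_\sigma\subseteq H^0$ is generated by the
functionals $\sigma(h,-)$ and $\sigma(-,h)$, and that the resulting biproduct
is a generalized quantum double. We give a short proof from the definitions.
One change of variables on $H\ot H$ reduces the braided Hopf algebra axioms to
the ordinary axioms of $H$. Neither the structure theorem for Hopf algebras
with a projection nor reconstruction theory is used. For ${\rm SL}_q(N)$ we
recover the explicit structure maps, with a shorter formula for the
comultiplication.
\end{abstract}
\maketitle

\section{Introduction}

The double of a finite dimensional quasitriangular Hopf algebra projects onto
that Hopf algebra \cite{dri}, and Majid \cite{majdoubles} described it as a
biproduct. Beattie and Bulacu \cite{bb} found a counterpart for a
coquasitriangular Hopf algebra $(H,\sigma)$ of any dimension. Two sub-Hopf
algebras $X,A$ of $H$ determine a sub-Hopf algebra $H_{X,A}$ of the finite dual
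$H^0$. Their main theorem gives explicit formulas which make $X$ a Hopf algebra
$\un X$ in the category of Yetter-Drinfeld modules over $H_{X,A}^{\cop}$, in
such a way that the biproduct $\un X\times H_{X,A}^{\cop}$ is the generalized
quantum double $D(H_{X,A}^{\cop},X)$.

The proof in \cite{bb} has four steps. The double is a Hopf algebra by the
cocycle twisting theory of Doi and Takeuchi \cite{dt}. It has a projection onto
its first factor. Radford's structure theorem \cite{rad} makes the coinvariants
a braided Hopf algebra. Lastly, this structure is transported to $X$, which for
the comultiplication takes an auxiliary result on the square of the antipode
and a calculation with thirteen Sweedler components. The simplest treatment we
know is that of Li \cite[Theorem 3.7, Proposition 3.8]{li}. It covers all double
cross products with a projection, and it shortens the fourth step considerably
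by using another parametrization of the coinvariants, which leads to different
formulas, and inverting it with the counit. The first three steps remain, and
the braided Hopf algebra axioms still come from Radford's theorem. A second
route, \cite[Theorem 4.10]{bb}, takes these axioms from Majid's transmutation
theorem \cite{majtransm} instead.

Our proof uses none of the four steps, nor the transmutation theorem. We write
down a linear automorphism $x\ot y\mapsto[x,y]$ of $X\ot X$ and observe that
the action, the coaction and the comultiplication of $[x,y]$ are given by the
same formulas as those of the ordinary product $xy$. So the rule
$[x,y]\mapsto xy$ defines a multiplication compatible with all three.
Associativity reduces to $(xy)z=x(yz)$, and the antipode axioms to those of
$X$. Composing the multiplication with the inverse braiding and the
comultiplication with the braiding yields exactly the formulas of \cite{bb}.
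That the double is a Hopf algebra with a projection comes out at the end, as a
consequence.

The ingredients have a history. The bracket is a form of the Galois map
familiar from Hopf modules. The identity expressing the old product through the
new one underlies Majid's transmutation \cite{majtransm,majbook}, and it is the
$1$-cocycle identity of the theory of Hopf braces. It appears in the work of
Ferri and Sciandra \cite[Section 3]{fs}, who verify the braided axioms directly
for a Hopf algebra matched with itself, by expanding the new product.
Isomorphisms between doubles and biproducts like the one below occur in
\cite[Theorem 7.4.10]{majbook}, \cite[Theorem 1.5]{hn} and
\cite[Theorem 3.11]{li0}. What we add is the observation that, if the axioms
are tested on brackets, the new product never has to be expanded and each axiom
takes a line or two.

Section~\ref{prelim} fixes notation. Section~\ref{general} contains the
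argument, in the generality of \cite[Section 3]{bb}. In Section~\ref{cqt} we
specialize it to obtain the theorem of Beattie and Bulacu
(Theorem~\ref{main}) and their comparison with transmutation
(Corollary~\ref{transm}). Section~\ref{slq} evaluates the formulas for
${\rm SL}_q(N)$. Beyond the basic properties of Yetter-Drinfeld modules, the
proof of Theorem~\ref{main} quotes two facts, both of which its statement
already presupposes: a coquasitriangular Hopf algebra has bijective antipode,
and a biproduct is a Hopf algebra.

\section{Preliminaries}\label{prelim}

All vector spaces are over a field $k$. We write $\Delta(x)=x_1\ot x_2$, denote
every ordinary antipode by $S$, and denote the flip of tensor factors by $\tw$.

\subsection{Skew pairings and the generalized quantum double}
A skew pairing of Hopf algebras $K$ and $V$ is a linear map
$\rho:K\ot V\to k$ with $\rho(1,-)=\va$, $\rho(-,1)=\va$ and
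\[
\rho(mn,x)=\rho(m,x_1)\rho(n,x_2),\qquad
\rho(m,xy)=\rho(m_2,x)\rho(m_1,y).
\]
Let the antipodes be bijective. Then $\rho(S\ot\id)$ is a left and
$\rho(\id\ot S^{-1})$ a right convolution inverse of $\rho$. Hence
\begin{gather}
\rho^{-1}(m,x)=\rho(Sm,x)=\rho(m,S^{-1}x),\label{inv}\\
\rho^{-1}(mn,x)=\rho^{-1}(m,x_2)\rho^{-1}(n,x_1),\quad
\rho^{-1}(m,xy)=\rho^{-1}(m_1,x)\rho^{-1}(m_2,y).\label{invmult}
\end{gather}
The generalized quantum double $D(K,V)$ of \cite{dt} is the tensor product
coalgebra $K\ot V$ with the multiplication
\begin{equation}\label{double}
(m\ot x)(n\ot y)=\rho(n_1,x_1)\,mn_2\ot x_2y\,\rho^{-1}(n_3,x_3).
\end{equation}
We need only this definition. Subscripts on elements of $K$ always refer to the
comultiplication of $K$; in \cite{bb} they refer to that of $U=K^{\cop}$.

A Hopf algebra $H$ is coquasitriangular (CQT) if it is given a skew pairing
$\sigma:H\ot H\to k$ such that
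\begin{equation}\label{cqtax}
\sigma(h_1,x_1)h_2x_2=x_1h_1\sigma(h_2,x_2).
\end{equation}
The antipode of a CQT Hopf algebra is bijective \cite{doi}. This also applies
to its sub-Hopf algebras, since they are CQT by restriction.

\subsection{Braided Hopf algebras and biproducts}\label{biprod}
Let $K$ have bijective antipode. An object of $\YD$ is a left $K$-module with a
left coaction $\lambda(v)=v_{-1}\ot v_0$ such that
$m_1v_{-1}\ot m_2\tr v_0=(m_1\tr v)_{-1}m_2\ot(m_1\tr v)_0$, or equivalently
\begin{equation}\label{yd}
\lambda(m\tr v)=m_1v_{-1}S(m_3)\ot m_2\tr v_0 .
\end{equation}
Tensor products carry the diagonal action and coaction, and
$c(v\ot w)=v_{-1}\tr w\ot v_0$ is a braiding.

Let $R$ be a Hopf algebra in $\YD$, with comultiplication
$r\mapsto r^1\ot r^2$. The biproduct $R\times K$ \cite{rad,majbook} is the
ordinary Hopf algebra on $R\ot K$ which contains $R$ as a subalgebra and $K$ as
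a sub-Hopf algebra, and in which $r\ot m=r\cdot m$ and
\begin{equation}\label{bip}
m\cdot r=(m_1\tr r)\cdot m_2,\qquad
\Delta_\times(r)=r^1\cdot(r^2)_{-1}\ot(r^2)_0 .
\end{equation}
The map $m\ot r\mapsto m\cdot r$ is a bijection $K\ot R\to R\times K$, inverted
by the rule
\begin{equation}\label{move}
r\cdot m=m_2\cdot(S^{-1}m_1\tr r).
\end{equation}
It is immediate from \eqref{bip} that $p=\va\ot\id$ is a Hopf algebra
projection onto $K$ whose coinvariants $\{b\mid b_1\ot p(b_2)=b\ot1\}$ are $R$.
Likewise, the usual action $m_1\cdot b\cdot Sm_2$, coaction $p(b_1)\ot b_2$ and
comultiplication $b_1\cdot Sp(b_2)\ot b_3$ on the coinvariants are those of $R$.

The following version of the opposite-coopposite Hopf algebra is standard (see
\cite{ag}).

\begin{lemma}\label{half}
If $(R,\mu,\Delta,T)$ is a Hopf algebra in $\YD$, then so is
$(R,\mu c^{-1},c\Delta,T)$, with the same unit and counit.
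\end{lemma}

\begin{proof}
Let $h_n$ be the half twist on $R^{\ot n}$, given by the positive braid in
which any two strands cross once. Thus $h_0$ and $h_1$ are identities and
$h_{a+b}=c_{R^{\ot a},R^{\ot b}}(h_a\ot h_b)$. For a morphism
$f:R^{\ot a}\to R^{\ot b}$ put $f'=h_bfh_a^{-1}$. Then $(fg)'=f'g'$, $c'=c$
and, by naturality, $(f\ot g)'=g'\ot f'$. The list of Hopf algebra axioms is
unchanged by reversing tensor products. So it is satisfied by
$\mu'=\mu c^{-1}$, $\Delta'=c\Delta$ and $T'=T$.
\end{proof}

\section{Braided Hopf algebras from skew pairings}\label{general}

In this section $K$ and $V$ are Hopf algebras with bijective antipodes,
$\rho:K\ot V\to k$ is a skew pairing, and $\gamma:V\to K$ is a Hopf algebra map
such that
\begin{equation}\label{g1}
\gamma(x_1)m_1\,\rho(m_2,x_2)=\rho(m_1,x_1)\,m_2\gamma(x_2)
\qquad(x\in V,\ m\in K).
\end{equation}
This is the hypothesis of \cite[Section 3]{bb}. Put $\bar x=\gamma(S^{-1}x)$,
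and write $\bar x_i$ for $\gamma(S^{-1}x_i)$. The map $x\mapsto\bar x$ reverses
products and coproducts, $S(\bar x)=\gamma(x)$, and
\begin{equation}\label{cancel}
\bar x_2\gamma(x_1)=\va(x)1=\gamma(x_2)\bar x_1 .
\end{equation}
Convolving \eqref{g1} with $\rho^{-1}$ on both sides, or replacing $x$ by
$S^{-1}x$ in it, gives respectively
\begin{align}
\rho^{-1}(m_1,x_1)\,\gamma(x_2)m_2&=m_1\gamma(x_1)\,\rho^{-1}(m_2,x_2),
\label{g2}\\
\bar x_2m_1\,\rho^{-1}(m_2,x_1)&=\rho^{-1}(m_1,x_2)\,m_2\bar x_1 .\label{g3}
\end{align}

\begin{lemma}\label{comod}
A left $V$-comodule, with coaction $v\mapsto v_{(-1)}\ot v_{(0)}$, is an object
of $\YD$ by
\[
m\tr v=\rho^{-1}(m,v_{(-1)})v_{(0)},\qquad
\lambda(v)=\gamma(v_{(-1)})\ot v_{(0)} .
\]
This defines a strict monoidal functor.
\end{lemma}

\begin{proof}
By \eqref{invmult}, $\tr$ is an action and is diagonal on tensor products. The
same holds for the coaction $\lambda$, since $\gamma$ is a bialgebra map. The
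Yetter-Drinfeld condition, in its first form, is \eqref{g2} with $x=v_{(-1)}$.
\end{proof}

We apply this to $V$ with the adjoint coaction
$x\mapsto S^{-1}(x_3)x_1\ot x_2$. So $V\in\YD$, with
\begin{equation}\label{VYD}
m\tr x=\rho^{-1}(m,S^{-1}(x_3)x_1)\,x_2,\qquad
\lambda(x)=\bar x_3\gamma(x_1)\ot x_2 .
\end{equation}
The unit and the counit are $V$-colinear. So is $\Delta^{\cop}$, because the
adjoint coaction sends $x_2\ot x_1$ to
\[
S^{-1}(x_6)x_4S^{-1}(x_3)x_1\ot x_5\ot x_2=S^{-1}(x_4)x_1\ot x_3\ot x_2 .
\]
Hence $(V,\Delta^{\cop},\va)$ is a coalgebra in $\YD$.

We come to the change of variables. For $M\in\YD$, $v\in M$ and $y\in V$, set
\[
[v,y]=y_2\ot\bar y_1\tr v\ \in V\ot M .
\]
By \eqref{cancel}, $v\ot y\mapsto[v,y]$ is a bijection $M\ot V\to V\ot M$, with
inverse $y\ot v\mapsto\gamma(y_1)\tr v\ot y_2$, and
\begin{equation}\label{cbr}
c[v,y]=\bar y_4\gamma(y_2)\bar y_1\tr v\ot y_3=\bar y_2\tr v\ot y_1 .
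\end{equation}

\begin{lemma}\label{key}
Let $\Delta_{V\ot V}=(\id\ot c\ot\id)(\Delta^{\cop}\ot\Delta^{\cop})$. For
$x,y\in V$ and $m\in K$,
\begin{align*}
\lambda[x,y]&=\bar y_3\,x_{-1}\gamma(y_1)\ot[x_0,y_2],\\
m\tr[x,y]&=\rho^{-1}(m_1,S^{-1}y_3)\,[m_2\tr x,y_2]\,\rho^{-1}(m_3,y_1),\\
\Delta_{V\ot V}[x,y]&=[x_2,y_2]\ot[x_1,y_1].
\end{align*}
The same three formulas hold in $(V,\Delta^{\cop})$ when each bracket $[a,b]$
is replaced by the product $ab$.
\end{lemma}

\begin{proof}
By \eqref{yd}, \eqref{VYD} and the $K$-linearity of $\Delta^{\cop}$,
\begin{align*}
\lambda[x,y]&=\bar y_6\gamma(y_4)\bar y_3\,x_{-1}\gamma(y_1)
 \ot y_5\ot\bar y_2\tr x_0,\\
m\tr[x,y]&=\rho^{-1}(m_1,S^{-1}y_4)\,y_3\ot
 \rho^{-1}(m_2,y_2)\,m_3\bar y_1\tr x,\\
\Delta_{V\ot V}[x,y]&=y_3\ot c[x_2,y_2]\ot\bar y_1\tr x_1 .
\end{align*}
Apply \eqref{cancel} to the first line, \eqref{g3} to the second and
\eqref{cbr} to the third. The last assertion holds because the adjoint coaction
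sends $xy$ to $S^{-1}(y_3)x_{(-1)}y_1\ot x_{(0)}y_2$ and $\Delta^{\cop}$ is
multiplicative.
\end{proof}

\begin{proposition}\label{hopf}
Define $\mu:V\ot V\to V$ and $\un S:V\to V$ by
\[
\mu[x,y]=xy,\qquad \un S(x)=\bar x_2\tr S(x_1).
\]
Then $(V,\mu,\Delta^{\cop},\un S)$ is a Hopf algebra in $\YD$, with the unit
and counit of $V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{key}, and since $(\va\ot\va)[x,y]=\va(xy)$, the map $\mu$ is a
morphism of coalgebras in $\YD$. It has unit $1$, as $[x,1]=1\ot x$ and
$[1,x]=x\ot1$. The elements
\[
[[x,y],z]=[y_2,z_2]\ot\ov{y_1z_1}\tr x
\]
span $V^{\ot3}$. The map $\mu\ot\id$ sends them to $[x,yz]$, and $\id\ot\mu$
sends them to $[xy,z]$ because $\mu$ is $K$-linear. So $\mu$ is associative,
and we have a bialgebra in $\YD$. Next,
\begin{align*}
[Sx_1,x_2]&=x_2\ot\un S(x_1),\\
\bar x_3\tr[x_1,Sx_2]&=\bar x_5\tr Sx_2\ot\bar x_4\gamma(x_3)\tr x_1
 =\un S(x_2)\ot x_1 ,
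\end{align*}
and $\mu$ sends both left hand sides to $\va(x)1$. Thus $\un S$ is the
convolution inverse of the identity. As usual, this forces $\un S$ to be a
morphism in $\YD$: the morphism $G=(\mu\ot\id)(\id\ot\Delta^{\cop})$ has the
inverse $x\ot y\mapsto\mu(x\ot\un S(y_2))\ot y_1$, and
$\un S(y)=(\id\ot\va)G^{-1}(1\ot y)$.
\end{proof}

Let $\un V=(V,\mu c^{-1},c\Delta^{\cop},\un S)$. We write $\circ$ for its
multiplication and $\un\Delta$ for its comultiplication. By \eqref{cbr},
\begin{equation}\label{circ}
(\bar y_2\tr x)\circ y_1=xy .
\end{equation}

\begin{theorem}\label{genthm}
{\rm(i)} $\un V$ is a Hopf algebra in $\YD$, with action and coaction
\eqref{VYD}, the unit and counit of $V$, and
\begin{align*}
x\circ y&=\rho(\gamma(y_2),S(x_1)x_3)\,x_2y_1,\\
\un\Delta(x)&=\rho(\gamma(S(x_4)x_6),S^{-1}(x_3)x_1)\,x_2\ot x_5,\\
\un S(x)&=\rho(\gamma(x_4),x_1S(x_3))\,S(x_2).
\end{align*}

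{\rm(ii)} $D(K,V)$ is a Hopf algebra, and
$\chi(x\cdot m)=(\bar x_2\ot x_1)(m\ot1)$ defines a Hopf algebra isomorphism
$\chi:\un V\times K\to D(K,V)$. It carries the projection $p$ to
$\pi(m\ot x)=m\gamma(x)$.
\end{theorem}

\begin{proof}
(i) The first assertion is Proposition~\ref{hopf} with Lemma~\ref{half}. From
\eqref{circ}, the identity $\bar y_1\ov{S^{-1}y_2}=\va(y)1$ and the definition
of $c$ we have
\[
x\circ y=\bigl(\ov{S^{-1}y_2}\tr x\bigr)y_1,\qquad
\un\Delta(x)=\ov{S(x_2)x_4}\tr x_1\ot x_3 .
\]
In these two expressions and in the definition of $\un S$, substitute
$\bar y\tr x=\rho(\gamma(y),S^{-1}(x_3)x_1)x_2$. For the product, use also
$\rho(S\ot S)=\rho$. Both identities follow from \eqref{inv}.

(ii) Define $j:V\to\un V\times K$ by $j(x)=\gamma(x_2)\cdot x_1$. Juxtaposition
and Sweedler subscripts keep their meaning in $V$ and $K$. By \eqref{move} and
\eqref{circ},
\[
j(x)\cdot j(y)=\gamma(x_2y_3)\cdot\bigl((\bar y_2\tr x_1)\circ y_1\bigr)=j(xy).
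\]
Since $S^{-1}m\tr x=\rho(m_1,x_1)\rho^{-1}(m_2,x_3)x_2$, formulas \eqref{move}
and \eqref{g2} give
\begin{align*}
j(x)\cdot m&=\rho(m_1,x_1)\rho^{-1}(m_2,x_3)\,\gamma(x_4)m_3\cdot x_2\\
&=\rho(m_1,x_1)\,m_2\cdot j(x_2)\,\rho^{-1}(m_3,x_3).
\end{align*}
By \eqref{bip} and $\un\Delta=c\Delta^{\cop}$, we have
$\Delta_\times(x)=(x_2)_{-1}\cdot x_1\ot(x_2)_0=\bar x_3\cdot j(x_1)\ot x_2$, so
\[
\Delta_\times(j(x))=\gamma(x_4)\bar x_3\cdot j(x_1)\ot\gamma(x_5)\cdot x_2
=j(x_1)\ot j(x_2).
\]
Thus $\Psi(m\ot x)=m\cdot j(x)$ preserves the multiplication \eqref{double} and
the comultiplication, and clearly the unit and counit. It is bijective, because
$m\ot x\mapsto m\gamma(x_2)\ot x_1$ has the inverse
$m\ot x\mapsto m\bar x_2\ot x_1$. Hence $D(K,V)$ is a Hopf algebra isomorphic
to $\un V\times K$. Finally $\Psi(\bar x_2\ot x_1)=x$ and $\Psi(m\ot1)=m$, so
$\Psi^{-1}=\chi$, and $p\Psi=\pi$.
\end{proof}

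\section{Coquasitriangular Hopf algebras}\label{cqt}

\subsection{The theorem of Beattie and Bulacu}
Let $X$ and $A$ be sub-Hopf algebras of a CQT Hopf algebra $(H,\sigma)$. Put
$l_x=\sigma(-,x)$ and $r_a=\sigma(a,-)$, and let $H_{X,A}$ be the span of the
convolution products $l_xr_a$ with $x\in X$, $a\in A$. In particular
$H_\sigma=H_{H,H}$.

The Hopf algebra $(H^0)^{\cop}$ has bijective antipode, and its elements
satisfy $m(xy)=m_2(x)m_1(y)$. So evaluation, $\rho(m,x)=m(x)$, is a skew
pairing of $(H^0)^{\cop}$ and $H$. The skew pairing axioms for $\sigma$ and
their consequences \eqref{invmult} say that
\[
r:a\mapsto r_a\qquad\text{and}\qquad
\gamma:x\mapsto\sigma^{-1}(-,x)=l_{S^{-1}x}
\]
are Hopf algebra maps $H\to(H^0)^{\cop}$. The second assertion of the next
lemma goes back to \cite{dt}.

\begin{lemma}\label{HXA}
Relation \eqref{g1} holds for all $x\in H$ and $m\in(H^0)^{\cop}$. Moreover,
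$H_{X,A}$ is a sub-Hopf algebra of $H^0$ with bijective antipode.
\end{lemma}

\begin{proof}
Evaluated at $h\in H$, relation \eqref{g1} reads
\[
\sigma^{-1}(h_1,x_1)\,m(x_2h_2)=m(h_1x_1)\,\sigma^{-1}(h_2,x_2).
\]
This is \eqref{cqtax}, convolved with $\sigma^{-1}$ on both sides and followed
by $m$. Consequently
$\gamma(x)m=\rho(m_1,x_1)m_2\gamma(x_2)\rho^{-1}(m_3,x_3)$, and so
$\gamma(X)r(A)\subseteq r(A)\gamma(X)$. The antipode interchanges these two
spaces, so they are equal. Therefore the subcoalgebra $H_{X,A}=\gamma(X)r(A)$
is a subalgebra, and the antipode maps it onto itself.
\end{proof}

The following statement comprises Propositions 4.6 and 4.7, Theorem 4.8 and
Remarks 4.9(ii) of \cite{bb}.

\begin{theorem}[Beattie--Bulacu]\label{main}
Let $X,A$ be sub-Hopf algebras of a CQT Hopf algebra $(H,\sigma)$, and let
$K=H_{X,A}^{\cop}$. Then $X$ is a Hopf algebra $\un X$ in $\YD$, with its
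original unit and counit and with
\begin{align*}
m\tr x&=m\bigl(S^{-1}(x_1)S^{-2}(x_3)\bigr)\,x_2,\\
\lambda(x)&=l_{S^{-1}(x_1)S^{-2}(x_3)}\ot x_2,\\
x\circ y&=\sigma(S(x_3)S^2(x_1),y_2)\,x_2y_1,\\
\un\Delta(x)&=\sigma(S(x_1)x_3,S(x_4)x_6)\,x_2\ot x_5,\\
\un S(x)&=\sigma(S^2(x_3)S(x_1),x_4)\,S(x_2).
\end{align*}
The map $\pi(m\ot x)=m\,l_{S^{-1}x}$ is a Hopf algebra projection
$D(K,X)\to K$, and $x\mapsto l_{S^{-2}x_2}\ot x_1$ identifies $\un X$ with the
braided Hopf algebra of its coinvariants. The map
\[
\un X\times K\to D(K,X),\qquad
x\cdot m\mapsto(l_{S^{-2}x_2}\ot x_1)(m\ot1),
\]
is an isomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{HXA}, Theorem~\ref{genthm} applies with $V=X$. Here
$\bar x=l_{S^{-2}x}$ and $\rho(\gamma(y),x)=\sigma(Sx,y)$, which gives the
formulas. The assertion on coinvariants holds in every biproduct, as noted in
Subsection~\ref{biprod}.
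\end{proof}

\subsection{Comparison with transmutation}
The category $\mathcal M^X$ of right $X$-comodules is braided by
$c^\sigma(v\ot w)=\sigma(v_{(1)},w_{(1)})w_{(0)}\ot v_{(0)}$. Majid's
transmutation $\un{\un X}\in\mathcal M^X$ \cite{majtransm} is the coalgebra $X$
with the coaction $x\mapsto x_2\ot S(x_1)x_3$ and the multiplication
$x\ot y\mapsto\sigma(S(x_1)x_3,Sy_1)x_2y_2$. We recover
\cite[Theorem 4.10]{bb}, with the same functor.

\begin{corollary}\label{transm}
There is a braided monoidal functor $F:\mathcal M^X\to\YD$ with
$F(\un{\un X})=\un X$.
\end{corollary}

\begin{proof}
Define $F(M)$ by applying Lemma~\ref{comod} to the left coaction
$v\mapsto S^{-1}v_{(1)}\ot v_{(0)}$. As $S^{-1}$ reverses products,
$\tw:F(N)\ot F(M)\to F(M\ot N)$ is an isomorphism in $\YD$. Put
$\varphi=\tw\,c^{-1}:F(M)\ot F(N)\to F(M\ot N)$. On three factors, either way
of iterating $\varphi$ is the inverse half twist followed by reversal of the
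factors. So $(F,\varphi)$ is monoidal. From
$\bar y\tr v=\sigma(v_{(1)},y)v_{(0)}$ we get $c=\tw\,c^\sigma\,\tw$. Hence
$\varphi c=\tw=c^\sigma\varphi$, and $F$ is braided.

The object $F(\un{\un X})$ is \eqref{VYD}. Since
$\mu(y\ot x)=(\gamma(y_1)\tr x)y_2$, the multiplication of $\un{\un X}$ is
$\mu\,\tw$. So $F(\un{\un X})$ has multiplication
$\mu\,\tw\,\varphi=\mu c^{-1}$ and comultiplication
$\varphi^{-1}\Delta=c\Delta^{\cop}$.
\end{proof}

\section{The Hopf algebra ${\rm SL}_q(N)$}\label{slq}

Let $q,z\in k^\times$ satisfy $z^N=q^{-1}$, and put $\kappa=q-q^{-1}$. We use
the standard CQT structure of $H={\rm SL}_q(N)$ \cite{ks}, in the conventions
of \cite[Section 6]{bb}. The generators satisfy
$\Delta(x_{ab})=\sum_sx_{as}\ot x_{sb}$, $S^2(x_{ab})=q^{2(b-a)}x_{ab}$ and
\begin{equation}\label{R}
\sigma^{\pm1}(x_{ab},x_{cd})=z^{\pm1}\bigl(q^{\pm\delta_{ac}}\delta_{ab}\delta_{cd}
\pm\kappa\,\delta_{a<b}\,\delta_{ad}\delta_{bc}\bigr),
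\end{equation}
where $\delta_{a<b}$ is $1$ if $a<b$ and $0$ otherwise. Theorem~\ref{main} with
$X=A=H$ makes $H$ a braided Hopf algebra over $H_\sigma^{\cop}$. For
$u\in H_\sigma$ it gives
\begin{align*}
u\tr x_{ij}&=\sum_{a,b}q^{2(b-j)}u\bigl(S^{-1}(x_{ia})x_{bj}\bigr)x_{ab},\\
\lambda(x_{ij})&=\sum_{a,b}q^{2(b-j)}\,l_{x_{bj}}l_{S^{-1}(x_{ia})}\ot x_{ab}.
\end{align*}
The description of $H_\sigma$ as $U_q^{\rm ext}({\rm sl}_N)$ in \cite{bb} is
independent of the theorem, and we do not revisit it. The remaining structure
maps are those of the last theorem of \cite{bb}, where the comultiplication is
written with eight terms. Four suffice.

\begin{proposition}
Put $t_i=\sum_{s>i}q^{2s}x_{ss}$. In $\un{{\rm SL}_q(N)}$ we have
\begin{align*}
x_{im}\circ x_{jn}&=q^{\delta_{in}-\delta_{mn}}x_{im}x_{jn}
 +\kappa\delta_{in}\sum_{s>i}q^{2(s-i)-\delta_{sm}}x_{sm}x_{js}\\
&\quad-\kappa\,\delta_{n<m}\,q^{\delta_{in}}x_{in}x_{jm}
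 -\kappa^2\delta_{in}\sum_{i<s<m}q^{2(s-i)}x_{ss}x_{jm},\\
q^{2N+1}\un\Delta(x_{im})&=
 \sum_dq^{2d+\delta_{id}+\delta_{dm}-\delta_{im}}x_{id}\ot x_{dm}\\
&\quad+\kappa\Bigl(x_{im}\ot t_m+t_i\ot x_{im}
 -\delta_{im}\sum_d\sum_{s>i}q^{2d}x_{sd}\ot x_{ds}\Bigr),\\
q^{-2N-1}\un S(x_{im})&=q^{-2m-\delta_{im}}S(x_{im})
 -\kappa\delta_{im}\sum_{s>m}q^{-2s}S(x_{ss}).
\end{align*}
\end{proposition}

\begin{proof}
Let $v(x)=\sigma(x_1,Sx_2)$ and $w(x)=\sigma(S^2x_1,x_2)$. The skew pairing
axioms turn the formulas of Theorem~\ref{main} into
\begin{align*}
x\circ y&=\sigma^{-1}(x_3,y_2)\sigma(S^2x_1,y_3)\,x_2y_1,\\
\un\Delta(x)&=\sigma(x_1,x_6)\sigma^{-1}(x_2,x_8)\sigma(x_4,x_9)v(x_5)\,
 x_3\ot x_7,\\
\un S(x)&=\sigma^{-1}(x_1,x_4)w(x_3)\,S(x_2).
\end{align*}
By \eqref{R} and telescoping,
\begin{align*}
v(x_{ab})&=z^{-1}\delta_{ab}\Bigl(q^{-1}-\kappa\sum_{s>a}q^{2(a-s)}\Bigr)
 =z^{-1}q^{2(a-N)-1}\delta_{ab},\\
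w(x_{ab})&=z\,\delta_{ab}\Bigl(q+\kappa\sum_{s>a}q^{2(s-a)}\Bigr)
 =z\,q^{2(N-a)+1}\delta_{ab}.
\end{align*}
Substituting \eqref{R} now gives the four terms of the product and the two
terms of the antipode. For the comultiplication, $q^{2N+1}\un\Delta(x_{im})$ is
\[
z^{-1}\sum_{a,b,c,d,f,g,h}q^{2d}\,\sigma(x_{ia},x_{df})\,
\sigma^{-1}(x_{ab},x_{gh})\,\sigma(x_{cd},x_{hm})\;x_{bc}\ot x_{fg}.
\]
The first factor forces $(a,f)=(i,d)$ or $(d,i)$, and the third forces
$(c,h)=(d,m)$ or $(m,d)$. Put $P_s=x_{sm}\ot x_{is}$ and $e=\max(i,m)$. The four
choices of terms of \eqref{R} in these two factors contribute
\begin{gather*}
\sum_dq^{2d+\delta_{id}+\delta_{dm}}\Bigl(q^{-\delta_{im}}x_{id}\ot x_{dm}
 -\kappa\delta_{im}\sum_{s>i}x_{sd}\ot x_{ds}\Bigr),\\
\kappa\,x_{im}\ot t_m-\kappa^2\delta_{m<i}\,q^{2e+1}\sum_{s>e}P_s,\qquad
\kappa\,t_i\ot x_{im}-\kappa^2\delta_{i<m}\,q^{2e+1}\sum_{s>e}P_s,\\
\kappa^2\sum_{d>e}q^{2d}\Bigl(q^{-1}P_d-\kappa\sum_{s>d}P_s\Bigr)
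 =\kappa^2q^{2e+1}\sum_{s>e}P_s .
\end{gather*}
If $i\ne m$, the sums of the $P_s$ cancel. If $i=m$, the last line changes the
coefficient $-\kappa q^{2i+2}$ of $x_{si}\ot x_{is}$ in the first line to
$-\kappa q^{2i}$. This gives the stated formula.
\end{proof}

\end{document}
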